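\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\bF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bfu}{\mathbf u}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\spr}{spr}

\begin{document}
\title[Monogenic Orders in Positive Characteristic]{An Asymptotically Sharp Bound for Monogenic Orders in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

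\begin{abstract}
Let $\cO$ be a finitely generated integrally closed domain of characteristic $p$, with constant field $\bF_q$ and a set $S$ of divisors at infinity. Let $s$ be integral and separable of degree $d\geq3$. Bell and Nguyen proved that the solutions $t$ of $\cO[t]=\cO[s]$ form at most $q^{d^6}+(\exp(18^{10})p^{3d^4|S|}\log_pq)^{d^3}$ families under affine maps and Frobenius. We show that, for bounded $|S|$, the largest possible number of families is asymptotic to $q^{d-1}/((q-1)d\log_pq)$ as $q+d\to\infty$. The main step is a bound $\exp(o(d)|S|)$ for the non-isotrivial families, which depends neither on $p$ nor on $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper $p$ is a prime, and $\cO$ is a finitely generated integrally closed domain of characteristic $p$ whose fraction field $K$ is not algebraic over $\bF_p$. Write $K\cap\bar\bF_p=\bF_q$. As in \cite{BN}, we embed $\Spec\cO$ as an open subscheme of a normal projective variety over $\bF_q$. Let $M_K$ be the set of valuations attached to its prime divisors, each multiplied by the degree of the divisor, and let $S\subset M_K$ be the finite non-empty set of those at infinity. Then:
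\begin{itemize}
\item[(i)] $\sum_{v\in M_K}v(a)=0$ for $a\in K^*$, and the sum is finite;
\item[(ii)] $\cO$ consists of the $a\in K$ with $v(a)\geq0$ for all $v\notin S$;
\item[(iii)] $\bF_q^*$ consists of the $a\in K^*$ with $v(a)=0$ for all $v$.
\end{itemize}

Let $s$ be integral over $\cO$ and separable of degree $d$ over $K$. We study the \emph{generators} of $\cO[s]$, that is, the $t$ with $\cO[t]=\cO[s]$. In characteristic zero, Gy\H{o}ry \cite{Gy} proved that there are finitely many generators up to affine maps, and Evertse and Gy\H{o}ry \cite{EG85} bounded their number uniformly. For orders over $\mathbb Z$, Evertse \cite{Ev} obtained the bound $2^{4(d+5)(d-2)}$. See \cite{Bh} for $d=4$ and \cite{EG24} for a survey.

In characteristic $p$ one must also allow for Frobenius; see \cite{Sh} for early work on polynomials of given discriminant. Let $N(\cO,s)$ be the least $N$ for which there are generators $\theta_1,\ldots,\theta_N$ such that every generator has the form
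$$a\theta_i^{p^e}+b\qquad(1\leq i\leq N,\ e\geq0,\ a\in K^*,\ b\in K).$$
If $D$ is the discriminant of $s$, then $a^{d(d-1)}/D^{1-p^e}\in\cO^*$ automatically. We have $N(\cO,s)=1$ when $d=2$, so we assume $d\geq3$ from now on. Bell and Nguyen \cite[Theorem~1.2]{BN} proved that
\begin{equation}\label{eq:BN}
N(\cO,s)\leq q^{d^6}+\left(\exp(18^{10})p^{3d^4|S|}\log_pq\right)^{d^3}.
\end{equation}
Their proof uses a bound $p^{2r}$ for the number of Frobenius orbits of solutions of $x+y=1$ in a group of rank $r$. Koymans and Pagano \cite{KP} later gave a bound for this equation that is exponential in the rank and independent of $p$. Inserting it into the argument of \cite{BN} replaces the base $p$ in \eqref{eq:BN} by a constant, but leaves the high powers of $d$ in the exponents and the dependence on $q$. We know of no further improvement.

The following example shows how large $N(\cO,s)$ can be.

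\begin{example}\label{ex:constant}
Let $M(q,d)$ be the number of orbits of the maps $c\mapsto ac^{p^e}+b$ ($a\in\bF_q^*$, $b\in\bF_q$, $e\geq0$) on the elements of degree $d$ over $\bF_q$. If $s$ is one of these elements, then all of them generate $\cO[s]$, and $N(\cO,s)\geq M(q,d)$. We check in Section~\ref{sec:proof} that
\begin{equation}\label{eq:M}
M(q,d)=\frac{q^{d-1}-1}{(q-1)\,d\log_pq}+O(dq^{d/2-1}).
\end{equation}
\end{example}

Our main result says that this example is essentially the worst one.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that
$$N(\cO,s)\leq M(q,d)+\exp\left(C|S|\,d\,e^{-c(\log d)^{1/3}}\right).$$
If $p\nmid d$ and $\bF_q$ is algebraically closed in $K(s)$, then the term $M(q,d)$ can be omitted.
\end{theorem}

\begin{corollary}\label{cor:sharp}
As $q+d\to\infty$ with $d\geq3$ and $|S|$ bounded, we have, uniformly in $\cO$,
$$\max_{[K(s):K]=d}N(\cO,s)=(1+o(1))\,\frac{q^{d-1}}{(q-1)\,d\log_pq}.$$
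\end{corollary}

This covers both a fixed degree with growing constant field and a fixed ring, such as $\bF_2[x]$, with growing degree. The second case requires an error term that is subexponential in $d$, and most of the paper is devoted to it.

\begin{remark}
Some error term is needed. Let $f\in\bF_q[x]$ be irreducible of degree $d$ with root $s$, and let $\cO=\bF_q[x,1/f]$. Then $1/(x-s)\in\cO[s]$ has unit discriminant, so it is a generator, and it is not equivalent to a constant. We do not claim that our error term is optimal. In particular, we do not know whether it can be made polynomial in $d$ for fixed $|S|$. We have not computed $C$ and $c$.
\end{remark}

The same proof improves \cite[Corollary~1.4]{BN} on elements with unit discriminant. For a finite set $T$ with $S\subseteq T\subset M_K$, let $\cO_{K,T}$ be the ring of $a\in K$ with $v(a)\geq0$ for all $v\notin T$.

\begin{corollary}\label{cor:disc}
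Let $E/K$ be separable of degree $d\geq3$. Consider the $t$ with $K(t)=E$ that are integral over $\cO_{K,T}$ and have discriminant in $\cO_{K,T}^*$. There are at most $M(q,d)+\exp(C|T|d\,e^{-c(\log d)^{1/3}})$ of them, say $\theta_i$, such that every other one equals $a\theta_i^{p^e}+b$ with $e\geq0$, $a\in\cO_{K,T}^*$ and $b\in\cO_{K,T}$.
\end{corollary}

Instead of counting solutions of unit equations one triple of conjugates at a time, we use all the conjugates together. At each $v$ they form a tree of balls, and a gap principle shows that inequivalent generators of similar height have substantially different trees. The task is then to describe these trees with $o(d)$ bits for each $v\in S$. We do so by applying the sum formula to three kinds of determinants.

Several ingredients are adapted from earlier work. The gap principle is in the tradition of Mumford \cite{Mu} and Beukers--Schlickewei \cite{BS}. Aligning heights by Frobenius is an idea of \cite{KP}. Subsection~\ref{sub:roth} follows Roth's method \cite{Ro} and the proof of Faltings' product theorem \cite{Fa}. Lemma~\ref{lem:pattern} adapts the argument of R\'onyai, Babai and Ganapathy \cite{RBG} to valuations (compare \cite{BaP}). The determinants are in the style of Bombieri--Pila \cite{BP}, and Proposition~\ref{prop:related} can be viewed as a quantitative case of the equidistribution of small points \cite{SUZ}.

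Section~\ref{sec:heights} collects what we need on heights and unit equations. Section~\ref{sec:noniso} counts the non-isotrivial families. Section~\ref{sec:proof} treats the isotrivial ones and proves the results stated above. All implied constants are absolute.

\section{Heights and Unit Equations}\label{sec:heights}

\subsection{Notation and preliminary results}
Let $E=K(s)$, let $L$ be its Galois closure, and put $G=\Gal(L/K)$ and $[d]=\{1,\ldots,d\}$. The conjugates of $u\in E$ are written $u_1,\ldots,u_d$. Thus $E\otimes_K\bar K=\bar K^d$, and $G$ acts transitively on $[d]$ by $\sigma(u_i)=u_{\sigma i}$. The symbol $\E$ denotes an average over $\sigma\in G$, over $i\in[d]$, or over tuples of distinct indices. We put $r_+=\max(r,0)$.

Fix one extension of each $v$ to $\bar K$. Applying (i) to norms gives
\begin{equation}\label{eq:sum}
\sum_v\E_\sigma v(\sigma z)=0\qquad(z\in L^*).
\end{equation}
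The height $h(z)=\sum_v\E_\sigma v(\sigma z)_+$ takes a discrete set of values and vanishes exactly on $L^*\cap\bar\bF_p$. It satisfies $h(zz')\leq h(z)+h(z')$ and $h(z)=h(1/z)=h(1-z)$ for $z\ne0,1$.

Call $t$ \emph{primitive} if $K(t)=E$. For such $t$ and distinct $i,j,k$, put
$$z_{ijk}(t)=\frac{t_i-t_j}{t_i-t_k}.$$
We call $t$ \emph{isotrivial} if all these ratios lie in $\bar\bF_p$. Two primitive elements are \emph{affinely equivalent} if $t'=at+b$ with $a\in K^*$, $b\in K$. This holds exactly when they have the same ratios, because the affine map sending each $t_i$ to $t_i'$ is then unique and hence $G$-invariant. They are in the same \emph{family} if one of them is affinely equivalent to a $p^e$-th power of the other, for some $e\geq0$. Comparing ratios shows that this is an equivalence relation.

In any non-empty subset of a family, choose $\theta$ with $\max h(z_{ijk}(\theta))$ minimal. Then every element of the subset is of the form $a\theta^{p^e}+b$ with $e\geq0$; in the isotrivial case, use that Frobenius is periodic on the ratios. So $N(\cO,s)$ is the number of families containing a generator.

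Let $\cT$ be the set of primitive $t$ for which there is $\lambda_t>0$ with
\begin{equation}\label{eq:T}
v(t_i-t_j)=\lambda_t\,v(s_i-s_j)\qquad(v\notin S,\ i\neq j).
\end{equation}
This set is stable under $t\mapsto t^p$. It contains every generator $t$, with $\lambda_t=1$, since $(t_i-t_j)/(s_i-s_j)$ and its inverse are integral over $\cO$.

Fix a primitive $t$ and a valuation $v$. Let $\rho_v$ be the largest real number such that some set $\{j:v(t_j-t_{i_0})\geq\rho_v\}$ has more than $d/2$ elements. We call this set the \emph{central ball}. Choose $\pi\in\bar K$ with $v(\pi)=\rho_v$, and define the \emph{normalized vector} $x=(t-t_{i_0})/\pi\in\bar K^d$. Put
$$\delta_v(i,j)=v(x_i-x_j),\qquad o_v(i)=(-v(x_i))_+,$$
$$H_v(t)=\E_{i,j}|\delta_v(i,j)|,\qquad H(t)=\sum_vH_v(t),\qquad\rho(t)=-\sum_v\rho_v.$$
Note that $H(t^p)=pH(t)$. A prime on any of these symbols refers to an element $t'$.

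The \emph{balls of level $r$} are the classes of the equivalence relation $\delta_v(i,j)\geq r$ on $[d]$. Any two balls are nested or disjoint, so $[d]$ has an ordering in which all balls are intervals. We call such an ordering \emph{adapted}. In an adapted ordering of $[d]$, or its restriction to a subset, $\delta_v(i,j)$ is the minimum of $\delta_v$ over the consecutive pairs between $i$ and $j$.

For three distinct indices, the two smallest of $\delta_v(i,j)$, $\delta_v(j,k)$, $\delta_v(i,k)$ are equal. Let $\spr_v(i,j,k)$ be the largest minus the smallest. With $z=z_{ijk}(t)$, it equals $v(z)_++v(1-z)_++v(1/z)_+$. Hence
\begin{equation}\label{eq:spread}
\sum_v\E_\sigma\spr_v(\sigma i,\sigma j,\sigma k)=3h(z_{ijk}(t)).
\end{equation}

\begin{lemma}\label{lem:H}
Let $t$ be primitive and $i\neq j$.
\begin{itemize}
\item[(a)] We have $\delta_v(i,j)\geq-\max(o_v(i),o_v(j))$ and $\E_io_v(i)\leq H_v(t)$. Both $o_v(i)$ and $|\delta_v(i,j)|$ are at most $d^2H_v(t)$.
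\item[(b)] We have $\sum_v\E_\sigma\delta_v(\sigma i,\sigma j)=\rho(t)$, $|\rho(t)|\leq H(t)$, and
$$\sum_v\E_\sigma|\delta_v(\sigma i,\sigma j)|\leq5H(t).$$
\item[(c)] We have $H(t)/30\leq\E_{i,j,k}h(z_{ijk}(t))\leq\max_{i,j,k}h(z_{ijk}(t))\leq5H(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $o_v(i)>0$, then $\delta_v(i,j)=\delta_v(j,i)=-o_v(i)$ for every $j$ in the central ball. This gives the second claim of (a), and the others are clear.

The identity in (b) is \eqref{eq:sum} for $t_i-t_j$. Averaging it over $i,j$ bounds $\rho(t)$. The last claim of (b) follows from $|\delta_v(i,j)|\leq\delta_v(i,j)+2o_v(i)+2o_v(j)$, and it implies the upper bound in (c).

If $\delta_v(i,j)>0$, then at least $d/2$ indices $k$ have $\delta_v(i,k)\leq0$, and for these $\spr_v(i,j,k)\geq\delta_v(i,j)$. So $\E(\delta_v)_+\leq2\,\E\spr_v$. If $o_v(i)>0$, then at least a quarter of the pairs $(j,k)$ lie in the central ball, and for these $\spr_v(i,j,k)\geq o_v(i)$. So $\E(-\delta_v)_+\leq2\,\E o_v\leq8\,\E\spr_v$. Thus $H_v\leq10\,\E\spr_v$, and \eqref{eq:spread} finishes the proof.
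\end{proof}

Let $U\subseteq E$ be a $K$-subspace of dimension $m$. The $d$ coordinate forms span the dual of $U\otimes\bar K$. We call $I\subseteq[d]$ \emph{independent}, or a \emph{basis for $U$}, if the corresponding forms are. We write $\langle J\rangle$ for the set of indices whose forms lie in the span of those in $J$. These notions are preserved by $G$.

If $I$ is a basis for $U$, then the $I$-coordinates of a $K$-basis of $U$ have a determinant in $L^*$. Its conjugates are, up to sign, the determinants belonging to the sets $\sigma I$, so \eqref{eq:sum} applies to them. By transitivity, any two subsets $I,A$ of $[d]$ satisfy
\begin{equation}\label{eq:mean}
\E_\sigma|\sigma I\cap A|=|I|\,|A|/d.
\end{equation}
Taking for $I$ a basis and $A=\langle J\rangle$, we obtain
\begin{equation}\label{eq:flat}
|\langle J\rangle|\leq|J|\,d/m.
\end{equation}

\begin{lemma}[Gap principle]\label{lem:gap}
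If $t,t'$ are primitive and not affinely equivalent, then
$$\dist(t,t'):=\sum_v\E_{i,j}|\delta_v(i,j)-\delta_v'(i,j)|\geq H(t)/1260.$$
\end{lemma}

\begin{proof}
Let $U$ be spanned by $1,t,t'$. Put $D_{ij}=\sum_v\E_\sigma|(\delta_v-\delta_v')(\sigma i,\sigma j)|$ and $D_{ijk}=D_{ij}+D_{jk}+D_{ik}$. The average of $D_{ijk}$ is $3\dist(t,t')$.

Suppose that $\{i,j,k\}$ is a basis for $U$. At a given $v$, name the indices so that $\delta_v(i,j)\geq\delta_v(i,k)=\delta_v(j,k)$. The determinant formed with $1,x,x'$ is
$$(x_j-x_i)(x_k'-x_i')-(x_k-x_i)(x_j'-x_i').$$
Its valuation is at least $\delta_v(i,j)+\delta_v(i,k)$ minus the sum of $|\delta_v-\delta_v'|$ over the three pairs. Moreover $\delta_v(i,j)+\delta_v(i,k)$ equals two thirds of the sum of the three values of $\delta_v$, plus $\frac13\spr_v$. The same holds for each conjugate triple. So \eqref{eq:sum}, \eqref{eq:spread} and Lemma~\ref{lem:H}(b) give
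$$\rho(t)+\rho(t')\geq2\rho(t)+h(z_{ijk}(t))-D_{ijk}.$$
Since $|\rho(t)-\rho(t')|\leq D_{ij}$, we get $h(z_{ijk}(t))\leq2D_{ijk}$.

Now suppose that $\{i,j,k\}$ is not a basis. Any two indices are independent, so \eqref{eq:flat} gives at least $d/3$ indices $l$ for which $\{i,j,l\}$ and $\{i,k,l\}$ are bases. For these, $z_{ijk}=z_{ijl}/z_{ikl}$ has height at most $2D_{ijl}+2D_{ikl}$. Averaging over $l$ and then over all triples yields $\E\,h(z_{ijk}(t))\leq(6+36)\dist(t,t')$. Apply Lemma~\ref{lem:H}(c).
\end{proof}

\begin{lemma}\label{lem:pattern}
Fix $v$ and $m$ finite lists of affine functions on $\bar K^n$. At a point where no list vanishes entirely, note for each list the last position at which the valuation is minimal. At most $(m+1)^n$ sequences of positions arise in this way.
\end{lemma}

\begin{proof}
For each sequence $a$ that arises, choose a point $x_a$ realizing it, and let $g_a$ be the product of the $m$ functions that it selects. The matrix $(g_a(x_b)/g_b(x_b))$ has integral entries and ones on the diagonal. An entry is a unit only if $a\leq b$ in every coordinate. So the matrix is triangular modulo the maximal ideal, and the $g_a$ are linearly independent. They have degree at most $m$, so there are at most $\binom{m+n}{n}\leq(m+1)^n$ of them.
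\end{proof}

\subsection{Heights of solutions of the unit equation}\label{sub:roth}
For $t\in\cT$, the numbers $z_{ijk}(t)$ and $1-z_{ijk}(t)$ solve a unit equation. We show that their heights lie in few intervals, up to powers of $p$.

We use B\'ezout's theorem on $(\mathbb P^1)^u$ in the following form (see \cite[Chapter~12]{Fu}). Over an algebraically closed field, the isolated common zeros of $u$ polynomials in $X_1,\ldots,X_u$, each of degree at most $d_a$ in $X_a$, have total length at most $u!\prod_ad_a$. The same bound holds for any number of polynomials, as one sees by taking $u$ general linear combinations.

\begin{lemma}\label{lem:roth}
Let $0\neq F\in\bF_p[X_1,\ldots,X_m]$ have degree at most $d_a\geq1$ in $X_a$. Assume that $d_a/d_{a+1}>m^{3m}$ for $a<m$ and that $p>m!\prod_ad_a$. If no coordinate of $z\in\bar K^m$ lies in $\bar\bF_p$, then some Hasse derivative $D^{\mathbf i}F$ of weight $\sum_ai_a/d_a\leq1$ is non-zero at $z$.
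\end{lemma}

\begin{proof}
Suppose not. Put $k=\bar\bF_p$. For $0\leq j\leq m$, let $I_j\subset k[X_1,\ldots,X_m]$ be generated by the derivatives of weight at most $j/m$. Choose irreducible components $C_j$ of the zero sets of the $I_j$ with $z\in C_m\subseteq\cdots\subseteq C_0$. Their dimensions lie between $1$ and $m-1$, so $C:=C_j=C_{j+1}$ for some $j$. Let $u$ be the codimension of $C$, and let $\mu$ be the length of $k[X]/I_j$ at its generic point.

Call a set $J$ of $u$ indices admissible if the $X_a$ with $a\notin J$ form a transcendence basis of $k(C)$. Let $k_J$ be the field that they generate. Over $k_J$, the variety $C$ becomes an isolated closed point, so
$$\mu\,[k(C):k_J]\leq u!\prod_{a\in J}d_a<p.$$
Hence $k(C)/k_J$ is separable, and each geometric point above $C$ has length $\mu$. As $C=C_{j+1}$, all derivatives of weight at most $1/m$ of the generators of $I_j$ vanish at such a point. So $\mu$ is at least the number of monomials of weight at most $1/m$ in the $X_a$, $a\in J$. This number is at least $m^{-u}\prod_{a\in J}d_a/u!$.

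It follows that $\prod_{a\in J}d_a\leq m^{3m}\prod_{a\in J'}d_a$ for any admissible $J,J'$. Take $a\in J$. Since $X_a$ is non-constant on $C$, the exchange lemma gives $b\notin J$ such that $(J\setminus\{a\})\cup\{b\}$ is admissible. Then both $d_a/d_b$ and $d_b/d_a$ are at most $m^{3m}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:windows}
There is a set of $(d|S|)^{O(1)}$ positive rationals with the following property. For every non-isotrivial $t\in\cT$, we have $p^eH(t)\in[H_0,2H_0]$ for some $H_0$ in the set and some $e\in\mathbb Z$.
\end{proposition}

\begin{proof}
Fix $i,j,k$, and let $Z$ be the set of non-constant values of $z_{ijk}$ on $\cT$. By Lemma~\ref{lem:H}(c), it suffices to cover $\log h(Z)$ modulo $\log p$ by $(d|S|)^{O(1)}$ intervals of length one. Put $n=|S|d^3+3$ and $m=100n^3$. We may assume $p^{1/2}>(11m)^m$, since otherwise $\log p$ is small enough.

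We claim that there are no $z_1,\ldots,z_m\in Z$ whose heights $h_a$ satisfy
$$h_{a+1}/h_a\geq2m^{3m}\quad(a<m),\qquad h_m/h_1\leq p^{1/(2m)}.$$
The claim suffices. Indeed, cut $\mathbb R/(\log p)\mathbb Z$ into $2m$ equal arcs. Finitely many elements of $Z$ belonging to one arc can be moved by Frobenius so that their logarithmic heights lie in one real interval of that length. So the part of $\log h(Z)$ in each arc is covered by $O(m^2\log m)$ unit intervals.

Suppose that such $z_a$ exist. Put $D=10h_m$ and $d_a=\lceil D/h_a\rceil$. Then $D\leq d_ah_a\leq1.1D$, and the $d_a$ satisfy the hypotheses of Lemma~\ref{lem:roth}.

For $w=(v,\sigma)$, write $w(z)=v(\sigma z)/|G|$. At most one of $w(z_a)$, $w(1-z_a)$, $w(1/z_a)$ is positive. Let $\mu_{a,w}\geq0$ be the largest of the three, and call the corresponding point $0$, $1$ or $\infty$ the \emph{target}. If $\mu_{a,w}=0$, any target will do.

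Leave aside the $w$ with $\mu_{a,w}=0$ for all $a$, and divide the others into at most $n$ classes. For $v\in S$, the class is determined by $(v,\sigma i,\sigma j,\sigma k)$. For $v\notin S$, the target does not depend on $a$, by \eqref{eq:T}, and it determines the class. Within a class $\kappa$ the targets are constant and the vectors $(\mu_{a,w})_a$ are proportional. So we can write
$$\mu_{a,w}=\theta_wc_{a\kappa}h_a\quad(w\in\kappa),\qquad\theta_w\geq0,\quad\sum_{w\in\kappa}\theta_w=1,$$
where $0\leq c_{a\kappa}\leq1$ and $\sum_\kappa c_{a\kappa}=3$.

For each $\kappa$, expand polynomials of multidegree at most $(d_a)$ in the basis $\prod_aB_{a,i_a}$, $0\leq i_a\leq d_a$. Here $B_{a,i}$ is $X_a^i$, $(X_a-1)^i$ or $X_a^{d_a-i}$, according as the target is $0$, $1$ or $\infty$. We require the coefficient to vanish whenever
$$\sum_ac_{a\kappa}i_a/d_a<\tfrac12\sum_ac_{a\kappa}-\sqrt{mn}.$$
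By Chebyshev's inequality, this concerns a proportion at most $1/(4n)$ of the coefficients. So some $F\neq0$ over $\bF_p$ meets the requirements for all $\kappa$.

Let $F'$ be a derivative given by Lemma~\ref{lem:roth}. In the expansion of $F'$, all terms have $\sum_ac_{a\kappa}i_a/d_a\geq\frac12\sum_ac_{a\kappa}-\sqrt{mn}-1$. Also $w(B_{a,i}(z_a))\geq i\mu_{a,w}-d_aw(1/z_a)_+$. Summing over $w$ and using \eqref{eq:sum}, we get
$$0=\sum_ww(F'(z))\geq D\left(\tfrac32m-n\sqrt{mn}-n\right)-1.1\,mD>0.$$
This contradiction proves the claim.
\end{proof}

\section{The Non-isotrivial Families}\label{sec:noniso}

This section proves the following.

\begin{theorem}\label{thm:noniso}
The non-isotrivial elements of $\cT$ lie in at most
$$\exp\left(C|S|\,d\,e^{-c(\log d)^{1/3}}\right)$$
families, where $C,c>0$ are absolute constants.
\end{theorem}

\subsection{First reductions}
Let $\cF$ be a finite set of non-isotrivial elements of $\cT$ from distinct families. To \emph{fix} some data attached to each $t$ means to partition $\cF$ according to its value and to treat each part separately. This multiplies the final bound by the number of possible values.

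Fix the number $H_0$ of Proposition~\ref{prop:windows}. After applying powers of Frobenius to the elements of $\cF$ and dividing all valuations by one positive rational number, we have
$$1\leq H(t)\leq2\qquad(t\in\cF).$$
Each $v$ still has value group $\mathbb Q$ on $\bar K$.

Put $\eta=d^{-10}$. For $v\in S$, fix $\omega_v=(\lfloor|S|H_v(t)\rfloor+1)/|S|$; there are at most $8^{|S|}$ possibilities. Let $\lambda=\max_{t\in\cF}\lambda_t$, put $\omega_v=\lambda H_v(s)$ for $v\notin S$, and fix $\lfloor d^{12}\lambda_t/\lambda\rfloor$. For $v\notin S$, the functions $\delta_v$ and $o_v$ of $t$ are $\lambda_t$ times those of $s$. So for all $t,t'\in\cF$ we have
\begin{gather}
H_v(t)\leq\omega_v\ \text{ for all }v,\qquad\sum_{v\in S}\omega_v\leq3,\qquad\sum_v\omega_v\leq5,\label{eq:omega}\\
|\delta_v-\delta_v'|\leq\eta\omega_v\ \text{ and }\ |o_v-o_v'|\leq\eta\omega_v\quad\text{for }v\notin S.\label{eq:outside}
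\end{gather}
These reductions cost a factor $d^{O(1)}2^{O(|S|)}$, which is acceptable.

For $v\in S$, to \emph{round} a number means to round it down to a multiple of $\eta\omega_v$. By Lemma~\ref{lem:H}(a), each $\delta_v(i,j)$ and each $o_v(i)$ has $d^{O(1)}$ possible roundings.

\begin{lemma}\label{lem:lowdim}
A $K$-subspace $U\subseteq E$ of dimension $m$ containing $1$ contains at most $d^{O(m|S|)}$ elements of $\cF$.
\end{lemma}

\begin{proof}
The normalized vectors lie in $U\otimes\bar K$. For $v\in S$, apply Lemma~\ref{lem:pattern} to the $d^{O(1)}$ lists $(x_i-x_j,\pi)$, where the constants $\pi$ have as valuations the possible roundings. We find that the rounded function $\delta_v$ has $d^{O(m)}$ possibilities. If $t,t'$ have the same roundings at all $v\in S$, then $\dist(t,t')\leq5\eta<1/1260$. So $t=t'$ by Lemma~\ref{lem:gap}.
\end{proof}

Taking $U=E$ proves Theorem~\ref{thm:noniso} for bounded $d$. From now on $d$ is large, and
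$$\Lambda=\left\lfloor\exp\left(c_0(\log d)^{1/3}\right)\right\rfloor,\qquad\Xi=d^{|S|d/\Lambda},$$
where $c_0>0$ is a small absolute constant chosen at the end. Thus $\Lambda$ is large, and any fixed power of $\Lambda$ is less than $\sqrt d$. We shall prove that $|\cF|\leq\Xi^{O(\log\Lambda)}$. This gives the theorem with $c=c_0/2$.

\subsection{Elements with very close conjugates}
Put
$$\dep_v(i)=\max_{j\neq i}\delta_v(i,j)_+,\qquad P(t)=\sum_v\E_i\dep_v(i).$$

\begin{proposition}\label{prop:deep}
At most $\Xi^{O(1)}$ elements $t\in\cF$ have $P(t)>\Lambda^4$.
\end{proposition}

\begin{proof}
In an adapted ordering, the sum of $(\delta_v)_+$ over consecutive pairs is at least $\frac12\sum_i\dep_v(i)$. Keep every $\Lambda$-th pair, starting at a suitable place. This gives a set $\cM_v$ of at most $d/\Lambda+1$ disjoint pairs on which the sum is at least $\frac1{2\Lambda}\sum_i\dep_v(i)$.

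For $v\in S$, fix $\cM_v$ and the rounded values of $\delta_v$ on it. Fix also the set of $i$ with $o_v(i)>\Lambda\omega_v$, which has at most $d/\Lambda$ elements, and the rounded values of $o_v$ on it. There are $\Xi^{O(1)}$ possibilities in all.

Consider one part. Choose $t$ in it, and use the sets $\cM_v$ of $t$ for all $v$. Together with \eqref{eq:outside}, our choices show that every $t'$ in the part satisfies, for all $v$,
$$o_v'\leq o_v+\Lambda\omega_v,\qquad\delta_v'\geq\delta_v-\eta\omega_v\ \text{ on }\cM_v.$$
Let $U$ be spanned by $1$ and the part, and let $m=\dim U$. By Lemma~\ref{lem:lowdim}, it suffices to show that $m<d/\Lambda$. Suppose that $m\geq d/\Lambda$.

Take a $K$-basis of $U$ consisting of $1$ and elements of the part, and replace these elements by their normalized vectors at $v$. In the determinant belonging to a set $I$ of $m$ indices, subtract one row from the other for each pair of $\cM_v$ inside $I$ with $\delta_v>0$. This shows that its valuation is at least
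$$-\sum_{i\in I}(o_v(i)+\Lambda\omega_v)+\sum_{\{i,j\}\in\cM_v,\ i,j\in I}\delta_v(i,j)_+.$$
Define
$$g(i,j)=\sum_v\E_\sigma\left[\mathbf 1_{\{\sigma i,\sigma j\}\in\cM_v}\,\delta_v(\sigma i,\sigma j)_+\right],\qquad g(i,i)=0,$$
and write $g(I,J)=\sum_{i\in I,j\in J}g(i,j)$. If $I$ is a basis for $U$, then \eqref{eq:sum} and the bound $|\rho(t')|\leq2$ give
\begin{equation}\label{eq:gupper}
g(I,I)\ll\Lambda m.
\end{equation}
The function $g$ is symmetric and $G$-invariant, and $0\leq g\leq10$ by Lemma~\ref{lem:H}(b). Its row sums all equal one number $R\geq P(t)/\Lambda>\Lambda^3$.

Form a random set $J$ by including each index independently with probability $\theta=m/(32d)$. Note that $\theta R\geq\Lambda^2/32\geq10$. The set $I_0$ of $i\in J$ with $i\notin\langle J\setminus\{i\}\rangle$ is independent. By transitivity and \eqref{eq:flat}, the event $i\in\langle J\setminus\{i\}\rangle$ has probability at most $\theta d/m=1/32$. The second moment of $g(i,J)$ is at most $\theta^2R^2+10\theta R\leq2\theta^2R^2$. Neither this event nor $g(i,J)$ depends on whether $i\in J$. By Cauchy--Schwarz, the expectation of $g(J\setminus I_0,J)$ is therefore at most $d\theta^2R/4$.

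The expectation of $g(J,J)$ is $d\theta^2R$. So for some $J$ we have
$$g(I_0,I_0)\geq g(J,J)-2g(J\setminus I_0,J)\geq d\theta^2R/2\gg\Lambda^2m.$$
Extending $I_0$ to a basis contradicts \eqref{eq:gupper}.
\end{proof}

\subsection{Describing an element by a few balls}
We now assume that $P(t)\leq\Lambda^4$ for all $t\in\cF$. For two collections $A=(A_v)_{v\in S}$ and $A'=(A_v')_{v\in S}$ of subsets of $[d]$, put
$$\Delta(A,A')=\sum_{v\in S}\omega_v|A_v\triangle A_v'|/d.$$
Set $\ell=\Lambda^{-42}$ and $\epsilon=\Lambda^{-28}$.

\begin{lemma}\label{lem:balls}
After fixing data with $\Xi^{O(1)}$ possible values, we can find an index set $\mathcal N$ with $|\mathcal N|\leq\Lambda^{17}$ and, for $t\in\cF$, $v\in S$ and $\nu\in\mathcal N$, vectors
$$y=y(t,v,\nu)=(x-x_c)/\pi\qquad(c\in[d],\ \pi\in\bar K^*)$$
with the following properties. Here $A_v(t,\nu)$ denotes the ball $\{i:v(y_i)\geq0\}$.
\begin{itemize}
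\item[(a)] $|v(\pi)|\leq3\Lambda^{10}\omega_v$ and $\E_i(-v(y_i))_+\leq4\Lambda^{10}\omega_v$.
\item[(b)] At most $\Lambda^{-40}d$ indices $i$ have $|v(y_i)|<\ell\omega_v$.
\item[(c)] If $t\neq t'$, then $\Delta(A(t,\nu),A(t',\nu))\geq\epsilon$ for some $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
We work at $v\in S$ and drop the subscript $v$. Fix the set $\{i:o(i)>\Lambda\omega\}$, the rounded values of $o$ on it, an adapted ordering of it, and the rounded values of $\delta$ on its consecutive pairs. Over all $v\in S$ this gives $\Xi^{O(1)}$ possibilities. It determines $\min(\delta,-\Lambda\omega)$ to within $\eta\omega$. It remains to describe $\delta^*=\max(\delta,-\Lambda\omega)$.

Call a ball \emph{large} if it has at least $\Lambda^{-5}d$ elements. Let $\tau(i)$ be the largest level at which the ball containing $i$ is large. Then $-o(i)\leq\tau(i)\leq2\Lambda^{10}\omega$, the upper bound because a large ball contains a proportion at least $\Lambda^{-10}/2$ of all pairs. Fewer than $\Lambda^{-5}d$ indices $j$ have $\delta(i,j)>\tau(i)$, so
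\begin{equation}\label{eq:small}
\E_{i,j}(\delta(i,j)-\tau(i))_+\leq\Lambda^{-5}\,\E_i(\dep(i)+o(i)).
\end{equation}

The minimal large balls are disjoint. In each of them choose a \emph{centre} $c$ with $o(c)\leq\Lambda^5\omega$, which is possible as $\E o\leq\omega$. List the centres, with repetitions, as a sequence of length $\Lambda^5$. An index $\nu$ consists of a position in this list and an integer $l$ with $-\Lambda^2\leq l\leq2\Lambda^{11}$.

Given the centre $c$ and $l$, cut $[l\omega/\Lambda,(l+1)\omega/\Lambda]$ into $\Lambda^{40}$ equal intervals. One of them contains $\delta(i,c)$ in its interior for at most $\Lambda^{-40}d$ indices $i$. Take $v(\pi)$ to be its midpoint. Then (a) and (b) hold.

Let $\psi(i,j)$ be the largest $l\omega/\Lambda$ such that $i$ and $j$ both lie in a chosen ball with that value of $l$. If there is no such ball, put $\psi(i,j)=-\Lambda\omega$. Clearly $\psi\leq\delta^*$. The ball of level $\tau(i)$ containing $i$ contains a centre, so $\psi(i,j)\geq\min(\delta(i,j),\tau(i))-2\omega/\Lambda$. By \eqref{eq:small} and $P(t)\leq\Lambda^4$, we get
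$$\sum_{v\in S}\E_{i,j}|\delta^*_v-\psi_v|\ll1/\Lambda.$$
For two elements $t,t'$ we have $|\psi-\psi'|\leq3\Lambda^{10}\omega$. Also $\psi(i,j)=\psi'(i,j)$ unless $i$ or $j$ lies in one of the sets $A_v(t,\nu)\triangle A_v(t',\nu)$. So if (c) fails, then
$$\dist(t,t')\ll\eta+1/\Lambda+\Lambda^{10}|\mathcal N|\epsilon\ll1/\Lambda,$$
contrary to Lemma~\ref{lem:gap}.
\end{proof}

We shall use (c) through the following consequence of the triangle inequality.

\begin{itemize}
\item[$(*)$] Let $\hat A_v(\nu)\subseteq[d]$ be sets that do not depend on $t$. Then every $t\in\cF$, with at most one exception, has an index $\nu$ with $\Delta(A(t,\nu),\hat A(\nu))\geq\epsilon/2$.
\end{itemize}

\subsection{Algebraic relations between two elements}
Put $n=\Lambda^{120}$. We say that $t$ and $t'$ are \emph{related} if the monomials $t^at'^b$ with $0\leq a,b<n$ are linearly dependent over $K$.

\begin{proposition}\label{prop:related}
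A subset of $\cF$ in which no two distinct elements are related has at most $\Xi^{O(1)}$ elements.
\end{proposition}

\begin{proof}
We first find two elements whose balls are positively correlated. For all $v\in S$ and $\nu$, fix whether $|A_v(t,\nu)|>d/2$, and let $\hat A_v(\nu)$ be $[d]$ or $\emptyset$ accordingly. Discard the exception in $(*)$ and fix the index $\nu$ that $(*)$ provides. Write $A_v=A_v(t,\nu)$, $\alpha_v=|A_v|/d$ and $f_{t,v}=\mathbf 1_{A_v}-\alpha_v$. For the inner product $\langle f,f'\rangle=\sum_{v\in S}\omega_v\E_if_v(i)f_v'(i)$, we have
$$\epsilon/4\leq\|f_t\|^2=\sum_{v\in S}\omega_v\alpha_v(1-\alpha_v)\leq1.$$
For each $v\in S$, fix $\alpha_v$, a set of $\lceil d/\Lambda\rceil$ indices on which $|f_{t,v}|$ is largest, and the intersection of that set with $A_v$. All this costs $\Xi^{O(1)}$. In a part with $N$ elements the $f_t$ agree on these sets, so $\|\sum_tf_t\|^2\geq N^2\epsilon/(4\Lambda)$. If $N\geq8\Lambda/\epsilon$, we obtain $t\neq t'$ with
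\begin{equation}\label{eq:corr}
\langle f_t,f_{t'}\rangle=\sum_{v\in S}\omega_v\left(\frac{|A_v\cap A_v'|}d-\alpha_v\alpha_v'\right)\geq\frac{\epsilon}{8\Lambda}\geq\Lambda^{-30}.
\end{equation}
It suffices to show that such $t,t'$ are related. Suppose that they are not.

Fix any $v$ and a set $I$ of $n^2$ indices. Let $\Phi_{v,I}$ be the determinant $\det(x_i^ax_i'^b)$, with rows $i\in I$ and columns $0\leq a,b<n$. It is invariant under translations of $x$ and of $x'$, and homogeneous of degree $Q=n^2(n-1)/2$ in each. Let $\xi_k$ be the differences of consecutive $x_i$, $i\in I$, in an ordering adapted to $t$. Define $\xi_k'$ in the same way, using an ordering adapted to $t'$. Treating these differences as indeterminates, write $\Phi_{v,I}$ as a polynomial in them over $\bF_p$.

Take any monomial occurring in this polynomial. For a ball $A$ of $t$, let $e(A)$ be its degree in the $\xi_k$ with both ends in $A$, and define $e'(A')$ similarly. If $r_0\leq0$ is below all values of $\delta_v$ and $\delta_v'$, the valuation of the monomial is
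\begin{equation}\label{eq:monomial}
2Qr_0+\int_{r_0}^\infty\Big(\sum_{A\text{ of level }r}e(A)+\sum_{A'\text{ of level }r}e'(A')\Big)\,dr.
\end{equation}

Given $A$ and $A'$, translate so that $x$ vanishes at a point of $A\cap I$ and $x'$ at a point of $A'\cap I$, if these sets are non-empty. Expanding the determinant gives a bijection $i\mapsto(a(i),b(i))$ from $I$ to the columns with
$$e(A)\geq\sum_{i\in A\cap I}a(i),\qquad e'(A')\geq\sum_{i\in A'\cap I}b(i).$$
Put $\alpha=|A|/d$, $k=\lfloor\alpha n\rfloor$ and $L_I(A)=k|A\cap I|-nk(k+1)/2$, and use primes for $A'$. Since $\sum_{i\in I}(k-a(i))_+=nk(k+1)/2$, we have
\begin{equation}\label{eq:one}
e(A)\geq L_I(A)+\sum_{i\in A\cap I}(a(i)-k)_+\geq L_I(A),
\end{equation}
and similarly for $A'$. Let $u=\Lambda^{80}$. At most $(k+u)(k'+u)$ indices have both $a(i)<k+u$ and $b(i)<k'+u$. Hence
\begin{equation}\label{eq:two}
e(A)+e'(A')\geq L_I(A)+L_I(A')+u\left(|A\cap A'\cap I|-(k+u)(k'+u)\right).
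\end{equation}
For $v\in S$ and $0\leq r\leq\ell\omega_v$, we apply \eqref{eq:two} to the balls $\{i:v(y_i)\geq r\}$ and $\{i:v(y_i')\geq r\}$. To all other terms of \eqref{eq:monomial} we apply \eqref{eq:one}. The resulting bound does not depend on the monomial, so it is a lower bound for $v(\Phi_{v,I})$.

Now let $I$ be a basis for the span of the $t^at'^b$, and average this bound over the sets $\sigma I$. Singleton balls have $L_I(A)=0$. For the others, \eqref{eq:mean} gives
$$\E_\sigma L_{\sigma I}(A)=n\left(k\alpha n-\tfrac12k(k+1)\right)\geq\tfrac12\alpha n^2(\alpha n-1)=Q\alpha^2-\tfrac12n^2\alpha(1-\alpha).$$
In the next two displays, the sums run over the non-singleton balls of level $r$. We have
$$r_0+\int_{r_0}^\infty\sum\alpha^2\,dr\geq\E_{i,j}\delta_v(i,j).$$
Treating $r>0$ and $r\leq0$ separately, we also have
$$\int_{r_0}^\infty\sum\alpha(1-\alpha)\,dr\leq\E_i\dep_v(i)+2\,\E_io_v(i).$$
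Summed over $v$, the right sides are $\rho(t)$ and at most $\Lambda^4+4$, respectively.

The last term of \eqref{eq:two} has average at least
$$un^2\left(|A\cap A'|/d-\alpha\alpha'-3u/n\right).$$
By Lemma~\ref{lem:balls}(b) and \eqref{eq:corr}, its total contribution is at least
$$\ell un^2\left(\Lambda^{-30}-15\Lambda^{-40}\right)\geq\tfrac12\Lambda^8n^2.$$
Altogether,
$$\sum_v\E_\sigma v(\Phi_{v,\sigma I})\geq Q(\rho(t)+\rho(t'))-n^2(\Lambda^4+4)+\tfrac12\Lambda^8n^2.$$
By \eqref{eq:sum} the left side equals $Q(\rho(t)+\rho(t'))$, a contradiction.
\end{proof}

Take a maximal subset as in the proposition. Every element of $\cF$ is related to one of its members. At the cost of $\Xi^{O(1)}$, we may therefore assume that all elements of $\cF$ are related to one element $u^*\in\cF$.

\subsection{Lowering the degree of the relations}
A \emph{base} is a finite list $\bfu$ of elements of $\cF$ beginning with $u^*$. Let $T_N(\bfu)$ be the $K$-span of the monomials of degree at most $N$ in each entry, and put $T(\bfu)=T_{n-1}(\bfu)$. We say that $t$ has \emph{degree at most $r$ over $\bfu$} if $\sum_{0\leq b\leq r}f_bt^b=0$ for some $f_b\in T(\bfu)$, not all zero. As $u^*$ has degree $d\geq n$ over $K$, every $t\in\cF$ has degree at most $n-1$ over $(u^*)$. No element has degree at most $0$.

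\begin{lemma}\label{lem:growth}
If $\bfu$ has $k$ entries, then $\dim T_N(\bfu)\leq(Nkn+1)\dim T(\bfu)$.
\end{lemma}

\begin{proof}
Each entry $u$ after the first satisfies a relation of some degree $r$, with $1\leq r<n$, whose coefficients are polynomials in $u^*$ of degree less than $n$. Let $g\neq0$ be the leading coefficient. For $j\leq N$, the element $g^Nu^j$ is a combination of $1,u,\ldots,u^{r-1}$ whose coefficients are polynomials in $u^*$ of degree at most $Nn$. So a non-zero multiple of $T_N(\bfu)$ lies in $\sum_{i\leq Nkn}(u^*)^iT(\bfu)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\bfu$ be a base with at most $\Lambda/2$ entries and with $n\dim T(\bfu)\leq\sqrt d$. Let $1\leq r<n$ and $m=\lceil2000\log\Lambda\rceil$. The elements of $\cF$ of degree at most $r$ over $\bfu$ can be divided into $\Xi^{O(1)}$ parts of the following kind. Either the part is a single element, or all its elements have degree at most $3r/4$ over one base, obtained by appending fewer than $m$ entries to $\bfu$.
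\end{proposition}

\begin{proof}
Write $T=T(\bfu)$ and $T_N=T_N(\bfu)$.

\textbf{Step 1: the partition.} For each $t$ choose a relation of degree at most $r$. Rewriting it in terms of $y=y(t,v,\nu)$ gives
$$\sum_{b=0}^rg_b(i)\,y_i^b=0\qquad(i\in[d]),$$
where $g_b\in T\otimes\bar K\subseteq\bar K^d$. For each $i$, the $g_b(i)$ are not all zero. Let $j(i)$ be the last $b$ at which $v(g_b(i))$ is minimal.

The tuple $(g_0,\ldots,g_r)$ lies in a space of dimension at most $\sqrt d$. By Lemma~\ref{lem:pattern}, the function $j$ has at most $(d+1)^{\sqrt d}$ possibilities. We fix it for all $v\in S$ and $\nu\in\mathcal N$, at a cost of $\Xi^{O(1)}$. Put $\hat A_v(\nu)=\{i:j(i)>r/2\}$. Set aside the exception in $(*)$ as a part of its own, and fix the index $\nu$ that $(*)$ provides.

From $A_v(t,\nu)\triangle\hat A_v(\nu)$ remove the indices with $|v(y_i)|<\ell\omega_v$. Among those that remain, keep the ones at which $j$ takes its most frequent value $j_v$. From these choose a subset $B_v$ containing a proportion $1/\Lambda$, rounded up. Then $|B_v|\leq d/\Lambda+1$, and by Lemma~\ref{lem:balls}(b),
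\begin{equation}\label{eq:beta}
\beta:=\sum_{v\in S}\omega_v|B_v|/d\geq\frac{\epsilon}{4n\Lambda}\geq\Lambda^{-150}.
\end{equation}
Fix all $j_v$ and $B_v$, at a further cost of $\Xi^{O(1)}$. We now work in one part.

\textbf{Step 2: approximate division on $B_v$.} If $j_v\leq r/2$, then $v(y_i)\geq\ell\omega_v$ on $B_v$, and we put
$$z=y,\qquad j=j_v,\qquad F(Y)=\sum_bg_bY^b.$$
If $j_v>r/2$, then $v(y_i)\leq-\ell\omega_v$ on $B_v$, and we put
$$z=1/y,\qquad j=r-j_v,\qquad F(Y)=\sum_bg_{r-b}Y^b.$$
In both cases $j\leq r/2$. For $i\in B_v$ we have $v(z_i)\geq\ell\omega_v$, and $z_i$ is a root of the $i$-th component $F_i$ of $F$. The coefficient of $Y^j$ in $F_i$ has minimal valuation, and it is the last or the first coefficient with this property.

Let $e=\Lambda^{325}$. Form the $e\times e$ matrix of the coefficients of $Y^j,\ldots,Y^{j+e-1}$ in $F,YF,\ldots,Y^{e-1}F$, and let $D$ be its determinant. At $i\in B_v$, after division by the coefficient of $Y^j$ in $F_i$, this matrix is integral and is unitriangular modulo the maximal ideal. So for $0\leq b\leq r$ we can subtract a combination of $F_i,\ldots,Y^{e-1}F_i$ from $Y^b$ and obtain an integral polynomial without terms of degrees $j,\ldots,j+e-1$. Evaluating at $z_i$ and using Cramer's rule, we find
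\begin{equation}\label{eq:division}
z_i^b=\sum_{b'<j}\frac{P_{bb'}(i)}{D(i)}\,z_i^{b'}+\varepsilon_{b,i},\qquad v(\varepsilon_{b,i})\geq e\ell\omega_v\qquad(i\in B_v).
\end{equation}
Here the quotients are integral. The vectors $D$ and $P_{bb'}$ are forms of degree $e$ in $g_0,\ldots,g_r$, so they lie in $T_{en}\otimes\bar K$.

\textbf{Step 3: a determinant.} Put $r'=\lfloor3r/4\rfloor$. Call a sequence $t^{(1)},\ldots,t^{(k)}$ in the part \emph{free} if the sum
$$W=\sum_{0\leq b_1,\ldots,b_k\leq r'}T\cdot\prod_a(t^{(a)})^{b_a}$$
is direct. We claim that no free sequence has length $m$. This proves the proposition. Indeed, take a free sequence that cannot be extended. Then every $t$ in the part satisfies a non-trivial relation of degree at most $r'$ with coefficients in $W\subseteq T(\bfu,t^{(1)},\ldots,t^{(k)})$.

Suppose that a free sequence of length $m$ exists, and put
$$w=\dim W=(r'+1)^m\dim T>(3r/4)^m\dim T.$$
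List the monomials spanning $T$ by increasing total degree, and keep those that are independent of their predecessors. Multiplying them by the $\prod_a(t^{(a)})^{b_a}$ gives a $K$-basis of $W$ consisting of monomials. They involve at most $\Lambda$ variables, with exponents less than $n$.

At each $v$, substitute for each entry of $\bfu$ its normalized vector. For $t^{(a)}$ substitute $y(t^{(a)},v,\nu)$ if $v\in S$, and its normalized vector otherwise. This is a triangular change of basis of $W\otimes\bar K$, whose diagonal entries are the corresponding monomials in the scaling factors. Let $\Psi_{v,I}$ be the determinant of the $I$-coordinates of the new basis. If $I$ is a basis for $W$, then \eqref{eq:sum}, the bound $|\rho|\leq2$ and Lemma~\ref{lem:balls}(a) give
\begin{equation}\label{eq:upper}
\sum_v\E_\sigma v(\Psi_{v,\sigma I})\ll n\Lambda^{11}w.
\end{equation}

Let $\kappa_v(i)$ be $n$ times the sum of $(-v(y_i))_+$ over all the substituted vectors $y$, including the normalized ones. The entries of row $i$ have valuation at least $-\kappa_v(i)$, and $\sum_v\E_i\kappa_v(i)\ll n\Lambda^{11}$.

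For $v\in S$ and $i\in B_v$, insert \eqref{eq:division} for each $t^{(a)}$, writing $y^b=y^rz^{r-b}$ if $j_v>r/2$. This expresses row $i$ as a main row plus an error row. Their entries have valuations at least $-\kappa_v(i)$ and $-\kappa_v(i)+e\ell\omega_v$, respectively.

After each main row is rescaled, every column of the matrix of main rows is a sum of vectors $f\prod_a(z^{(a)})^{b_a'}$ restricted to $B_v$, with $f\in T_{(em+1)n}\otimes\bar K$ and $0\leq b_a'<j$. By Lemma~\ref{lem:growth}, this matrix has rank at most
$$R:=(r/2)^m\Lambda^{567}\dim T.$$
Expand the determinant multilinearly in the rows. The terms with more than $R$ main rows vanish, so for every set $I$ of $w$ indices,
$$v(\Psi_{v,I})\geq-\sum_{i\in I}\kappa_v(i)+e\ell\omega_v\left(|I\cap B_v|-R\right).$$
For $v\notin S$ the same holds without the last term.

Average over the conjugates of a basis, sum over $v$, and compare with \eqref{eq:upper}. This yields $e\ell(\beta w-3R)\leq O(n\Lambda^{11}w)$, that is,
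$$\beta w-3R\leq O(\Lambda^{-152}w).$$
By \eqref{eq:beta} we get $w\leq6\Lambda^{150}R$, and hence $(3/2)^m\leq6\Lambda^{717}$. But $(3/2)^m\geq\Lambda^{810}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noniso}]
Start with the base $(u^*)$ and $r=n-1$, and apply Proposition~\ref{prop:lower} repeatedly to the resulting parts. After $O(\log\Lambda)$ rounds the degree would be $0$, so only single elements remain. Every base that occurs has $O(\log^2\Lambda)$ entries, and so satisfies
$$n\dim T(\bfu)\leq\exp(O(\log^3\Lambda)).$$
This is at most $\sqrt d$ if $c_0$ is a small enough absolute constant. The hypotheses of the proposition therefore hold in each round, and $|\cF|\leq\Xi^{O(\log\Lambda)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Its Corollaries}\label{sec:proof}

\subsection{The isotrivial families}

\begin{lemma}\label{lem:iso}
Write $E\cap\bar\bF_p=\bF_{q^f}$. If $f=d$, the isotrivial primitive elements form exactly $M(q,d)$ families. If $f<d$, they form at most $2dq^{d/2-1}$ families. If $f=1$ and $p\nmid d$, they form at most $d$ families.
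\end{lemma}

\begin{proof}
Let $k=L\cap\bar\bF_p$ and $G_0=\Gal(L/Kk)$. Then $G_0$ has $f$ orbits on $[d]$, each of size $d_0=d/f$. For an isotrivial $t$, put $\gamma=t_2-t_1$ and $c_i=(t_i-t_1)/\gamma\in k$. The map $\chi(\sigma)=\sigma\gamma/\gamma$ takes $G$ into $k^*$, and it is a character on $G_0$. We have
\begin{equation}\label{eq:affine}
c_1=0,\qquad c_{\sigma i}=\chi(\sigma)c_i+c_{\sigma1}\quad(\sigma\in G_0).
\end{equation}
So $G_0$ acts faithfully on $k$ by affine maps. The kernel of $\chi$ on $G_0$ consists of the translations. It is the unique Sylow $p$-subgroup $P$, and does not depend on $t$. The quotient $G_0/P$ is cyclic. If it is non-trivial, a lift of a generator is a homothety, which has one fixed point and otherwise cycles of length $|G_0/P|$. Hence $|G_0/P|\leq d_0$, and at most $d_0$ characters of $G_0$ occur.

Suppose that $t'$ gives the same character as $t$. Then $\gamma'/\gamma$ lies in $Kk$, and its conjugates differ from it by factors in $k^*$. By Hilbert's Theorem~90 for $k/\bF_q$, it lies in $K^*k^*$. So a $K^*$-multiple of $t'$ belongs to the $\bF_q$-space
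$$U=\{u\in E:\ u_i-u_j\in\gamma k\text{ for all }i,j\}.$$
Each $u\in U$ gives a solution $((u_i-u_1)/\gamma)_i\in k^d$ of \eqref{eq:affine}. Elements that are $\bF_q$-independent modulo $K$ give $k$-independent solutions. Indeed, a shortest relation with one coefficient equal to $1$ is $G$-invariant, and so has its coefficients in $\bF_q$.

Choose $\sigma_1,\ldots,\sigma_g$ that generate $G_0$ together with the stabilizer of the index $1$. We can do so with $g\leq\log_2d_0$. A solution of \eqref{eq:affine} is determined by the $c_{\sigma_l1}$ and by one coordinate in each of the other $f-1$ orbits. Therefore
$$\dim_{\bF_q}U/K\leq f-1+g.$$

If $d_0\geq2$, then $1\leq g\leq d_0/2$, and this dimension is at most $fg\leq d/2$. Counting the lines in $U/K$ for each character gives the second claim.

If $f=1$ and $p\nmid d$, then $P$ is trivial, because it acts freely on $[d]$. So $G_0$ is cyclic and we can take $g=1$. This gives the third claim.

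If $d_0=1$, then $G_0$ is trivial and we can take $t\in\bF_{q^d}$, so that $U=\bF_{q^d}+K$. Every isotrivial primitive element is thus affinely equivalent to a constant. An affine map between two constants of degree $d$ has its coefficients in $K\cap\bar\bF_p=\bF_q$. This gives the first claim.
\end{proof}

\subsection{The example}
Let $s$ have degree $d$ over $\bF_q$. Then $[K(s):K]=d$, and every element of degree $d$ over $\bF_q$ generates $\cO[s]=\cO\otimes\bF_{q^d}$. So Lemma~\ref{lem:iso} gives $N(\cO,s)\geq M(q,d)$.

We now prove \eqref{eq:M}. The projective space of the $\bF_q$-vector space $\bF_{q^d}/\bF_q$ has $(q^{d-1}-1)/(q-1)$ points, of which $O(dq^{d/2-2})$ come from proper subfields. The number $M(q,d)$ counts the orbits of $\Gal(\bF_{q^d}/\bF_p)$, a group of order $d\log_pq$, on the remaining points. By Burnside's lemma, it suffices to show that each $\phi\neq1$ in this group fixes $O(dq^{d/2-1})$ points.

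Suppose first that $\phi$ is $\bF_q$-linear. Then it has at most $d$ eigenvalues. The ratio of two vectors in an eigenspace on $\bF_{q^d}$ is fixed by $\phi$, so each eigenspace has dimension at most $d/2$. The same bound then holds on the quotient, which gives the required estimate.

Otherwise the fixed field of $\phi$ in $\bF_q$ has $q'\leq\sqrt q$ elements. Choose a basis $b_l$ of the span of the fixed points, with $\phi(b_l)=a_lb_l$. Let $\sum y_lb_l$ represent a fixed point, with first non-zero coordinate $y_{l_0}=1$. Each later coordinate satisfies $a_l\phi(y_l)=a_{l_0}y_l$, which has at most $q'$ solutions. So there are at most $1+q'+\cdots+q'^{\,d-2}\leq2q^{d/2-1}$ fixed points. This proves \eqref{eq:M}.

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $d\geq3$, the ratio $q^{d/2-1}/(d^2\log q)$ tends to infinity as $q+d\to\infty$. By \eqref{eq:M}, we have $2dq^{d/2-1}\leq M(q,d)$ for all but finitely many pairs $(q,d)$. Lemma~\ref{lem:iso} therefore bounds the number of isotrivial families by $M(q,d)+O(1)$, and by $d$ under the additional hypotheses of the theorem. Add the bound of Theorem~\ref{thm:noniso} and enlarge $C$.
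\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By \eqref{eq:M}, the number $M(q,d)$ is asymptotic to the stated expression, and it exceeds $q^{d/4}$ when $q+d$ is large. For bounded $|S|$, the second term in Theorem~\ref{thm:main} is $q^{o(d)}$. The lower bound is Example~\ref{ex:constant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
The elements in question satisfy $v(t_i-t_j)=0$ for all $v\notin T$ and $i\neq j$. If there is one, call it $s$. Then all of them satisfy \eqref{eq:T} with $T$ in place of $S$. The proofs of Theorem~\ref{thm:noniso} and Lemma~\ref{lem:iso} use nothing about $S$ except that it is finite and non-empty, so they bound the number of families as before. If $t=a\theta^{p^e}+b$ with $t$ and $\theta$ among these elements, then comparing differences of conjugates gives $a\in\cO_{K,T}^*$. It follows that $b\in K$ is integral over $\cO_{K,T}$, and so lies in it.
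\end{proof}

\end{document}
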